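\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}

\title{Why does the parametricness index work?\\ A short proof of its two limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether AIC or BIC is asymptotically preferable in regression depends on
whether one of the candidate models is true (a parametric scenario) or none
is (a nonparametric scenario). The parametricness index (PI) of Liu and Yang
is designed to tell these apart by tending to infinity in the first case and
to one in the second. We give a short, self-contained proof of their limit
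theorems that treats known and unknown error variance together. The
parametric limit follows from the triangle and Markov inequalities. The
nonparametric limit follows from one union bound, under weaker conditions on
the list of models. One of the original statements needs a correction: in a
parametric scenario with known variance, it is the absolute value of PI that
diverges. We determine exactly when the absolute value can be removed.
\end{abstract}

\section{Introduction}

A selected regression model may be the true one, or it may be one of many
approximations of similar quality. To distinguish these situations, Liu and
Yang \cite{LY} remove one term from the selected model and record the smallest
factor by which a centered information criterion changes. They call this
factor the parametricness index (PI). Their main result, given as Theorems
1--3 of \cite{LY}, asserts that PI tends in probability to infinity in
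parametric scenarios and to one in nonparametric scenarios, under conditions
recalled below.

We give a proof of this result with the following features.
\begin{enumerate}
\item[(1)] Known and unknown variance are handled by the same argument. The
details for unknown variance are omitted in \cite{LY}.
\item[(2)] The parametric part uses no exponential inequality and no union
bound over sub-models.
\item[(3)] The nonparametric part uses two events for each candidate model.
The assumptions of \cite{LY} on the number of sub-models are not needed.
\item[(4)] The sign of PI is accounted for. As printed, Theorem 1(i) of
\cite{LY} fails for some choices of the tuning constants. We prove it for
every choice for which it is true, and for $|\PI|$ in general.
\end{enumerate}

\subsection{The index and the conflict between AIC and BIC}

Under standard conditions, BIC is consistent in parametric scenarios and AIC
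is asymptotically efficient in nonparametric ones (see \cite{Shao}). Yang
\cite{Yang05} showed that consistency is incompatible with minimax-rate
optimality. Pointwise efficiency in both scenarios can nevertheless be
attained, as shown by Ing \cite{Ing} and Yang \cite{Yang07}, and choosing
between AIC and BIC according to PI is another way to attain it. The index
has since been used to assess which regressors are detectable \cite{BPS}.
Ding, Tarokh and Yang \cite{DTYa} introduced a different index of the same
name for autoregression; see also their survey \cite{DTYb}. For the theorems
considered here, the only earlier proof known to us is the one in \cite{LY}.

\subsection{Where the simplification comes from}

In the nonparametric case, the proof in \cite{LY} expands the sums of squares
into signal, noise and cross terms. This produces four tail bounds, two of
them summed over all pairs of a model and a sub-model, together with four
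auxiliary parameters and a case distinction on the signal in the deleted
term. From that proof we keep the identity for $\PI-1$, the idea of bounding
its denominator from below only, and the summation over ranks.

We make three changes. First, the residual sum of squares is left unexpanded.
The denominator of PI is an affine function of it whether or not the variance
is known, so one lower-tail inequality covers both cases. Second, an infimum
can be bounded above by a single one of its terms, and we choose that term
without looking at the data. The required lower bound is just the
nonnegativity of a square. Third, in the parametric case the noise in every
deleted direction is at most the noise in the whole true model, which is
already negligible.

The tools are standard. The lower-tail inequality is due to Birg\'e
\cite[Lemma 8.1]{Birge} (see \cite{LM} for the central case), and has been
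applied to subset selection by Wainwright \cite{Wain}, among others. We
include its short proof. Union bounds with summable model weights are familiar
from the theory of penalized estimation (e.g., \cite{BBM}).

Section \ref{sec:setup} fixes the notation. Section \ref{sec:main} states the
theorems, their consequences and the counterexample, and Section
\ref{sec:concl} concludes. The theorems are proved in the Appendix.

\section{The regression setting}\label{sec:setup}

We observe
\[
Y=f_n+e,\qquad e\sim N(0,\sigma^2I_n),
\]
where $f_n\in\mathbb R^n$ lists the values of the regression function at fixed
design points and $\sigma>0$ is a constant. The candidates are linear models
indexed by a set $\Gamma$, which is allowed to depend on $n$. Model $k$ has
orthogonal projection matrix $M_k$, of rank $r_k$.

\subsection*{Notation and definitions}

Write $N_j$ for the number of candidates of rank $j$, and $S_1(k)$ for the set
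of sub-models of $k$ in $\Gamma$ of rank $r_k-1$. As in \cite{LY}, $S_1(k)$ is
assumed nonempty whenever $r_k>1$. For $k'\in S_1(k)$, the matrix
$P_{k',k}=M_k-M_{k'}$ is an orthogonal projection of rank one. Put
\[
R_k=\|(I_n-M_k)Y\|^2,\qquad \Delta_k=\|(I_n-M_k)f_n\|^2/\sigma^2 .
\]
The tuning constants are a sequence $\lambda_n\ge 1/\log n$ and a number
$d\ge0$. We abbreviate
\[
\ell_n=\lambda_n\log n\ge1,\qquad q_j=(\ell_n-1)j+dn^{1/2}\log n\ge0 .
\]
With $s^2$ standing for the error variance or an estimate of it, the criterion
of \cite{LY} is
\[
IC(k,s^2)=R_k+(\ell_nr_k-n+dn^{1/2}\log n)s^2 .
\]

\section{Main theorems}\label{sec:main}

Let $\hat k_n$ be the model chosen by some selection rule. Take $s^2=\sigma^2$
if $\sigma$ is known, and $s^2=R_{\hat k_n}/(n-r_{\hat k_n})$ otherwise. The
index is
\begin{equation}\label{eq:def}
\PI_n=\inf_{k'\in S_1(\hat k_n)}\frac{IC(k',s^2)}{IC(\hat k_n,s^2)}
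\qquad\text{if } r_{\hat k_n}>1,
\end{equation}
and $\PI_n=n$ if $r_{\hat k_n}=1$. A positive number divided by zero is read as
$+\infty$; this matters only when $\sigma$ is unknown, $\ell_n=1$ and $d=0$.
Wherever $\PI_n$ is still undefined, it may be given any value.

\subsection{Parametric scenarios}

Suppose the true model $k_n^*$ belongs to $\Gamma$, so that
$M_{k_n^*}f_n=f_n$, and that its rank $r_n^*$ exceeds one. Let
$A_n=\inf_{k'\in S_1(k_n^*)}\Delta_{k'}$.

\medskip\noindent\textit{Conditions}: For some $0<\tau\le1/2$,
\begin{enumerate}
\item[(P1)] $\liminf_n A_n/n^{1/2+\tau}>0$;
\item[(P2)] $r_n^*\ell_n=o(n^{1/2+\tau})$;
\item[(P3)] $\Prob(\hat k_n=k_n^*)\to1$.
\end{enumerate}

\begin{theorem}\label{thm:1}
Let \textup{(P1)--(P3)} hold.
\begin{enumerate}
\item[\textup{(i)}] If $\sigma$ is known, then $|\PI_n|\pto\infty$, and for
every real $c$,
\begin{equation}\label{eq:sign}
\Prob(\PI_n>c)=\Phi\bigl(q_{r_n^*}/\sqrt{2n}\,\bigr)+o(1),
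\end{equation}
where $\Phi$ is the standard normal distribution function. Hence
$\PI_n\pto\infty$ if and only if $q_{r_n^*}/\sqrt n\to\infty$, which is always
the case when $d>0$.
\item[\textup{(ii)}] If $\sigma$ is unknown, then $\PI_n\pto\infty$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks}: (1) Theorem 1(i) of \cite{LY} asserts
$\PI_n\pto\infty$ under (P1)--(P3) alone. The argument given there bounds the
infimum of the \emph{absolute values} of the ratios in \eqref{eq:def}. Our
proof shows that this infimum diverges as well. Section \ref{sec:ex} shows
that the absolute values cannot always be dropped.

(2) The proof of part (ii) uses only that $e$ has mean zero and covariance
matrix $\sigma^2I_n$.

\subsection{Nonparametric scenarios}

For a model $k$ of rank $j<n$, define
\begin{equation}\label{eq:mu}
\mu_k=\begin{cases}
q_j+\Delta_k,&\sigma\text{ known},\\
q_j\{1+\Delta_k/(n-j)\},&\sigma\text{ unknown}.
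\end{cases}
\end{equation}
The infima of these two expressions over the candidates of rank $j$ are
denoted by $B_{j,n}$ and $E_{j,n}$, respectively.

\medskip\noindent\textit{Conditions}: The following refer to integers
$1\le a_n<b_n<n$ with $a_n\to\infty$, and to a constant $c_0>0$. The index $j$
ranges over $a_n\le j\le b_n$, and
$K_n=\{k\in\Gamma: a_n\le r_k\le b_n\}$.
\begin{enumerate}
\item[(N1)] $\Prob(\hat k_n\in K_n)\to1$ and
$\eta_n:=\max_j B_{j,n}/(n-j)\to0$.
\item[(N2)] With $w_j=B_{j,n}^2/\{10(n-j)\}$,
\begin{equation}\label{eq:count}
N_j\le c_0e^{w_j}\ \text{ for all } j,\qquad \sum_j e^{-w_j}\to0 .
\end{equation}
\item[(N3)] With $\mu_k$ given by the first line of \eqref{eq:mu},
\begin{equation}\label{eq:weak}
\sup_{k\in K_n}\ \inf_{k'\in S_1(k)}\frac{\|P_{k',k}f_n\|^2}{\mu_k}\to0 .
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:2}
If $\sigma$ is known and \textup{(N1)--(N3)} hold, then $\PI_n\pto1$.
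\end{theorem}

For an estimated variance, the last two conditions take the following form.
\begin{enumerate}
\item[(N2$'$)] Condition \eqref{eq:count} holds with $w_j=\rho_nE_{j,n}$, for
some positive sequence $\rho_n\to0$.
\item[(N3$'$)] Condition \eqref{eq:weak} holds with $\mu_k$ given by the second
line of \eqref{eq:mu}.
\end{enumerate}

\begin{theorem}\label{thm:3}
If $\sigma$ is unknown and \textup{(N1)}, \textup{(N2$'$)} and
\textup{(N3$'$)} hold, then $\PI_n\pto1$.
\end{theorem}

\noindent\textit{Remarks}: (1) Conditions (N1), (N3) and (N3$'$) are those of
\cite{LY}. The other two are weaker than the originals, which involve
$L_j=\max\{\operatorname{card}S_1(k):r_k=j\}\ge1$. In \cite{LY}, (N2) also
requires $N_jL_j\le c_0e^{\zeta_nB_{j,n}}$ for some $\zeta_n\to0$, and
(N2$'$) has $N_jL_j$ in place of $N_j$. Thus Theorems \ref{thm:2} and
\ref{thm:3} contain the theorems with the same numbers in \cite{LY}.

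(2) In both cases, $\sigma^2\mu_k$ is the mean of the denominator in
\eqref{eq:def} when $\hat k_n$ is replaced by the fixed model $k$. This is why
the two theorems share a proof.

\subsection{Separating the scenarios and choosing between AIC and BIC}

Call a rule $\tilde k_n$ loss efficient if
$\|f_n-M_{\tilde k_n}Y\|^2/\inf_{k\in\Gamma}\|f_n-M_kY\|^2\pto1$. The two
corollaries of \cite{LY} follow, with the sign corrected.

\begin{corollary}
Fix $c>1$. Then $\Prob(|\PI_n|\ge c)$ tends to one under the conditions of
Theorem \ref{thm:1}, and to zero under those of Theorem \ref{thm:2} or
\ref{thm:3}. Suppose that BIC is loss efficient in the first situation and
AIC in the second. Then the rule that uses BIC when $|\PI_n|\ge c$, and AIC
otherwise, is loss efficient in both.
\end{corollary}

The first assertion is immediate from the theorems. It implies that the
combined rule agrees with the efficient one with probability tending to one,
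which gives the second. If $\sigma$ is unknown or $d>0$, the same holds with
$\PI_n$ in place of $|\PI_n|$.

\subsection{An example}\label{sec:ex}

Let $\sigma=1$ be known, and take $\lambda_n=1$ and $d=0$, the values
recommended in \cite{LY}. Let $x_i=(-1)^i$ and $f(x)=x$, and consider two
candidates, the constant model and the straight line model. The second is
true and $A_n\ge n-1$, so (P1) and (P2) hold with $\tau=1/2$. If $P$ is the
difference of the two projections, BIC selects the true model when
$\|PY\|^2>\log n$. Since $\|PY\|\ge\sqrt{n-1}-\|Pe\|$ and
$\|Pe\|^2\sim\chi_1^2$, (P3) holds too.

Here $q_2=2(\log n-1)=o(\sqrt n)$. By \eqref{eq:sign},
$\Prob(\PI_n\le0)\to1/2$, so $\PI_n$ does not tend to $+\infty$. The reason is
that its denominator has mean of order $\log n$ and fluctuations of order
$\sqrt n$.

\section{Conclusions}\label{sec:concl}

The quantity $\PI-1$ compares the cost of deleting one term with an affine
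function of one residual sum of squares. In a parametric scenario, every
deletion costs far more than the size of that denominator. In a nonparametric
scenario, the denominator stays above a fixed fraction of its mean, and one
deletion chosen in advance costs much less than that mean. Neither comparison
depends on the number of sub-models.

Our nonparametric argument, like the original, uses Gaussian errors. The
results are asymptotic and do not indicate which cutoff $c$ is best at a given
sample size.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We first recall Birg\'e's inequality \cite{Birge}.

\medskip\noindent\textit{Fact.} Let $R=\sum_{i=1}^{\nu}(Z_i+\theta_i)^2$, where
the $Z_i$ are independent standard normal variables, and let
$\Delta=\sum_i\theta_i^2$. Then $\E R=\nu+\Delta$, $\Var R=2\nu+4\Delta$, and
\[
\Prob(R\le\E R-x)\le\exp\{-x^2/(2\Var R)\},\qquad x>0 .
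\]
Indeed, for $t>0$, the bounds $\log(1+2t)\ge2t-2t^2$ and $(1+2t)^{-1}\ge1-2t$
give
\[
\log\E e^{-tR}=-\frac{\nu}{2}\log(1+2t)-\frac{t\Delta}{1+2t}
\le-t\,\E R+\frac{t^2}{2}\Var R .
\]
Now apply Markov's inequality to $e^{-tR}$ with $t=x/\Var R$.

\medskip
Since $\PI_n$ is scale invariant, we set $\sigma=1$. For a fixed model $k$ of
rank $j<n$, the variable $R_k$ has the distribution in the Fact, with
$\nu=n-j$ and $\Delta=\Delta_k$. Also $IC(k,s^2)=R_k+(q_j-\nu)s^2$. So when $k$
is selected, the denominator in \eqref{eq:def} equals
\[
D_k=\begin{cases}
R_k-\nu+q_j,&\sigma\text{ known},\\
q_jR_k/\nu,&\sigma\text{ unknown}.
\end{cases}
\]
In both cases $\E D_k=\mu_k$. Since $R_{k'}=R_k+\|P_{k',k}Y\|^2$, the ratios in
\eqref{eq:def} are, on $\{\hat k_n=k\}$,
\begin{equation}\label{eq:id}
1+\frac{\|P_{k',k}Y\|^2-\ell_n}{D_k},\qquad k'\in S_1(k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1} (parametric, $\sigma$ known or unknown)]
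Write $k=k_n^*$ and $r=r_n^*$. By (P1), (P2) and $\ell_n\ge1$, each of $r$,
$\ell_n$, $q_r$ and $\sqrt n$ is $o(A_n)$, and $r=o(n)$. For every
$k'\in S_1(k)$ we have $P_{k',k}f_n=(I_n-M_{k'})f_n$ and
$\|P_{k',k}e\|\le\|M_ke\|$, so
\[
\|P_{k',k}Y\|\ge\sqrt{A_n}-\|M_ke\| .
\]
Moreover,
\[
\E\|M_ke\|^2=r=o(A_n),\qquad \E|D_k|\le q_r+\sqrt{2n}=o(A_n).
\]
By Markov's inequality, $A_n/|D_k|\pto\infty$, and with probability tending to
one all the numerators in \eqref{eq:id} exceed $A_n/2$. On that event the
ratios are all at least $1+A_n/(2|D_k|)$ if $D_k\ge0$, and all at most
$1-A_n/(2|D_k|)$ if $D_k<0$. With (P3), this gives $|\PI_n|\pto\infty$ and
\[
\Prob(\PI_n>c)=\Prob(D_k\ge0)+o(1)\qquad\text{for every real }c .
\]
If $\sigma$ is unknown, then $D_k\ge0$, which proves (ii). If $\sigma$ is
known, then $D_k-q_r$ is a centered $\chi^2_{n-r}$ variable. As $r=o(n)$, the
distribution function of $(D_k-q_r)/\sqrt{2n}$ converges uniformly to $\Phi$
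by the central limit theorem. This proves \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3} (nonparametric, $\sigma$ known or unknown)]
Let $k\in K_n$, $j=r_k$ and $\nu=n-j$. Throughout, $n$ is large, and all limits
and bounds are uniform in $k\in K_n$. By \eqref{eq:count}, $w_j\to\infty$; in
particular $\mu_k>0$, and $q_j>0$ if $\sigma$ is unknown. We first check that
\begin{equation}\label{eq:two}
\frac{w_j}{\mu_k}\to0,\qquad
\frac{w_j\Var D_k}{\mu_k^2}\le\frac15+o(1).
\end{equation}
If $\sigma$ is known, then $\mu_k\ge\max(B_{j,n},\Delta_k)$, so
\[
\frac{w_j}{\mu_k}\le\frac{\eta_n}{10},\qquad
\frac{w_j\Var D_k}{\mu_k^2}=\frac{w_j(2\nu+4\Delta_k)}{\mu_k^2}
\le\frac15+\frac{4w_j}{\mu_k}.
\]
If $\sigma$ is unknown, then $q_j\le B_{j,n}\le\nu$ by (N1). Hence
$E_{j,n}=q_j+(q_j/\nu)(B_{j,n}-q_j)\le\nu$, and
\[
\frac{w_j}{\mu_k}\le\rho_n,\qquad
\frac{w_j\Var D_k}{\mu_k^2}=\frac{w_j(2\nu+4\Delta_k)}{(\nu+\Delta_k)^2}
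\le\frac{2w_j}{\nu}\le2\rho_n .
\]
Thus \eqref{eq:two} holds in both cases, and it implies $\mu_k\to\infty$.

Fix $\varepsilon>0$. Since $\mu_k\ge(\ell_n-1)a_n$, we have
$\ell_n\le1+\mu_k/a_n\le\varepsilon\mu_k$. By \eqref{eq:weak}, we can choose
for each $k$ one nonrandom $k'\in S_1(k)$ such that $P_k:=P_{k',k}$ satisfies
$\|P_kf_n\|^2\le\varepsilon\mu_k$. Now $D_k$ is an increasing affine function
of $R_k$, and $\|P_ke\|^2\sim\chi^2_1$. So the Fact, the normal tail bound and
\eqref{eq:two} give
\begin{align*}
\Prob(D_k\le\mu_k/10)&\le\exp\{-0.81\mu_k^2/(2\Var D_k)\}\le e^{-2w_j},\\
\Prob(\|P_ke\|^2>\varepsilon\mu_k)&\le2e^{-\varepsilon\mu_k/2}\le2e^{-2w_j},
\end{align*}
where the first line uses $0.81\cdot5/2>2$. If $\hat k_n=k$ and neither of
these two events occurs, then \eqref{eq:id} yields
\[
-10\varepsilon\le-\frac{\ell_n}{D_k}\le\PI_n-1
\le\frac{2\|P_kf_n\|^2+2\|P_ke\|^2}{D_k}\le40\varepsilon .
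\]
Summing over $k\in K_n$ and using (N1) and \eqref{eq:count}, we obtain
\[
\Prob(|\PI_n-1|>40\varepsilon)
\le\Prob(\hat k_n\notin K_n)+3c_0\sum_{j=a_n}^{b_n}e^{-w_j}\to0 .\qedhere
\]
\end{proof}

\end{document}
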